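\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\csp}{\operatorname{CSP}}
\newcommand{\inv}{\operatorname{Inv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pat}{\operatorname{Pat}}

\begin{document}

\title[A short proof that GMM operations are tractable]
{A Short Proof that Generalized Majority-Minority Operations are Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constraint satisfaction, generalized majority-minority operation,
few subpowers}

\begin{abstract}
Dalmau proved that constraints invariant under a fixed generalized
majority-minority (GMM) operation can be solved in polynomial time. We give a
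shorter, self-contained proof with a simpler algorithm. The algorithm stores
some solutions of the constraints read so far. To process a new constraint, it
applies the operation to the stored tuples as long as this reveals a new
pattern on a pair of tuples, and then deletes the tuples that violate the
constraint.
\end{abstract}

\maketitle

\section{Introduction}

The constraint satisfaction problem (CSP) asks whether variables can be given
values from a finite domain so that prescribed lists of variables take values
in prescribed relations. The problem is NP-complete, but it often becomes
tractable when all the relations are invariant under a suitable
operation~\cite{JCG}. Two classical examples are near-unanimity operations,
which account for 2-SAT~\cite{FV,JCC}, and Mal'tsev operations, which account
for systems of linear equations~\cite{Bul02,BD}. Generalized majority-minority
(GMM) operations~\cite{BCD} may behave in the first way on some pairs of values
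and in the second way on the others. Dalmau~\cite{Dal} proved that they too
give tractable problems, even if relations of unbounded arity are allowed. His
theorem was later extended to edge operations~\cite{BIMMVW,IMMVW}. For finite
sets of relations it also follows from the much harder dichotomy
theorem~\cite{Bul17,Zhuk}.

The direct proofs known to us~\cite{Dal,IMMVW,Brady} share a plan that goes
back to Bulatov and Dalmau~\cite{BD}. Constraints are added one at a time, and
the current set $R$ of solutions is represented by a small subset. This subset
has the same small projections as $R$, and it witnesses \emph{forks} of $R$:
it contains pairs of tuples that share a prefix and then continue with given
different values. When a constraint is added, the projections are easy to
update by a closure computation. The forks are the difficulty. For each of
them one finds a first witness, builds a representation of the tuples of $R$
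that share its prefix, and searches there for a second witness. The middle step
is an algorithm in its own right, called {\tt Fix-values}, which rebuilds a
whole representation once for each coordinate of the prefix.

For Mal'tsev operations this plan has been streamlined by Dyer and
Richerby~\cite{DR} and by Lagerkvist~\cite{Lag}, whose work is the closest to
ours. Lagerkvist avoids {\tt Fix-values} by showing that all tuples with a given
prefix can be reached from any one of them, using the witnesses of later forks.
His argument uses the Mal'tsev identities on all pairs of values, and so does
not cover GMM operations.

In this paper we search for both witnesses of a fork at once. The pairs of
tuples of $R$ that agree on the first $i$ coordinates form an invariant relation
$R^{(i)}$, and a fork of $R$ is just an element of a small projection of some
$R^{(i)}$. We therefore store witnesses for all small projections of all the
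$R^{(i)}$. It may seem that we should then store the forks of $R^{(i)}$ too,
which would lead to quadruples, and so on. The key observation is that this
regress stops immediately: every fork of $R^{(i)}$ is already witnessed by
pairs $(u,u),(v,v)$ or by pairs $(u,u),(u,v)$, where $u,v$ witness a fork of
$R$. Hence the stored pairs generate $R^{(i)}$, and a single closure computation
updates everything.

One two-line procedure thus replaces the four procedures of~\cite{Dal}. It never
fixes a prefix, it treats forks and projections alike, and it does not need to
know on which pairs the operation behaves in which way. The GMM identities are
used in one lemma only, and not at all in the analysis of the procedure. We
claim no gain in running time.

Several ingredients are borrowed. Forks, the incremental plan, closure modulo a
projection, and the splitting of a long constraint into its prefixes come
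from~\cite{BD,Dal}. Lemma~\ref{le:gen} is Dalmau's generation lemma; we prove it
in full, with his compositions of the operation arranged around a minimal
counterexample. Pairs with a common prefix are also used by
Kalampakas~\cite{Kal}, to read forks off an automaton. Recombining stored
solutions and discarding those that fail a constraint is reminiscent of
Raghavendra's randomized algorithm for linear equations~\cite{Rag}. To our
knowledge, Lemma~\ref{le:pairs} and the algorithm based on it are new.

\section{Preliminaries}

Throughout, $A$ is a finite nonempty set, $[n]=\{1,\dots,n\}$ and
$[0]=\emptyset$. The $j$th entry of a tuple $t\in A^n$ is $t(j)$. For
$I\subseteq[n]$ we write $\pr_I t$ for the restriction of $t$ to $I$, and
$\pr_I R=\{\pr_I t:t\in R\}$ for $R\subseteq A^n$. Two tuples \emph{agree on
$I$} if their restrictions to $I$ are equal.

\begin{defi}
An \emph{instance} of the CSP consists of the domain $A$, variables
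$x_1,\dots,x_n$, and a list of constraints. A \emph{constraint} is a pair
$((x_{i_1},\dots,x_{i_r}),S)$, where $r\geq1$ and the relation $S\subseteq A^r$
is given by listing its tuples. Its \emph{scope} $(x_{i_1},\dots,x_{i_r})$ may
repeat variables. A tuple $t\in A^n$ \emph{satisfies} the constraint if
$(t(i_1),\dots,t(i_r))\in S$, and is a \emph{solution} if it satisfies every
constraint. For a set $\Gamma$ of relations, $\csp(\Gamma)$ is the problem of
deciding whether an instance with all its relations in $\Gamma$ has a solution.
\end{defi}

An operation $\varphi:A^k\to A$ acts on tuples coordinatewise. For
$G\subseteq A^n$ put
\[
\varphi(G)=\{\varphi(t_1,\dots,t_k):t_1,\dots,t_k\in G\}.
\]

\begin{defi}
A relation $R$ is \emph{invariant} (under $\varphi$) if
$\varphi(R)\subseteq R$. The set of all invariant relations, of all arities, is
$\inv(\varphi)$. The least invariant relation containing $G$ is
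$\langle G\rangle$.
\end{defi}

Since $\varphi$ acts coordinatewise, projections of invariant relations are
invariant, $\pr_I\langle G\rangle=\langle\pr_I G\rangle$, and the solutions of
an instance of $\csp(\inv(\varphi))$ form an invariant relation.

\begin{defi}
Let $\varphi:A^k\to A$ with $k\geq3$, and let $a,b\in A$. We call $\{a,b\}$ a
\emph{majority pair} if, for all $x,y\in\{a,b\}$,
\begin{equation}\label{eq:maj}
\varphi(x,y,\dots,y)=\varphi(y,x,y,\dots,y)=\dots=\varphi(y,\dots,y,x)=y,
\end{equation}
and a \emph{minority pair} if, for all $x,y\in\{a,b\}$,
\begin{equation}\label{eq:min}
\varphi(x,y,\dots,y)=\varphi(y,\dots,y,x)=x.
\end{equation}
The operation $\varphi$ is a \emph{GMM operation} if every pair is a majority
pair or a minority pair. In particular, $\varphi(x,\dots,x)=x$ for all $x\in A$.
\end{defi}

\begin{exa}
Near-unanimity operations are the GMM operations for which every pair is a
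majority pair. Mal'tsev operations are the ternary ones for which every pair is
a minority pair.
\end{exa}

\begin{thm}[Dalmau~\cite{Dal}]\label{th:main}
If $\varphi$ is a GMM operation on a finite set, then $\csp(\inv(\varphi))$ can
be solved in polynomial time.
\end{thm}

We fix a $k$-ary GMM operation $\varphi$ on $A$ from now on. The theorem is
proved in Section~\ref{se:proof}.

\section{Patterns and Sketches}

For $G\subseteq A^n$ and $0\leq i\leq n$, let
\[
G^{(i)}=\{(t,t')\in G\times G: t \text{ and } t' \text{ agree on } [i]\}.
\]
We regard $G^{(i)}$ as a $2n$-ary relation, with the entries of $t$ placed
before those of $t'$. If $R$ is invariant, then so is $R^{(i)}$.

A \emph{window} is a subset of $[n]$ with fewer than $k$ elements. For
$I\subseteq[n]$, the set of \emph{$I$-patterns} of $G$ is
\[
\pat_I G=\{(i,\,W,\,\pr_{W\cup I}t,\,\pr_{W\cup I}t'):
0\leq i\leq n,\ W\text{ a window},\ (t,t')\in G^{(i)}\}.
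\]
A subset $G$ of $R$ is a \emph{sketch} of $R$ if
$\pat_\emptyset G=\pat_\emptyset R$. In other words, for every
$(t,t')\in R^{(i)}$ and every window $W$ there is $(u,u')\in G^{(i)}$ such that
$u$ agrees with $t$ on $W$ and $u'$ agrees with $t'$ on $W$. The common prefix
of $u,u'$ need not be that of $t,t'$. A sketch of $R$ is empty if and only if
$R$ is empty.

\begin{exa}\label{ex:full}
Fix $d\in A$, and let $G_0$ consist of the tuples in $A^n$ with fewer than $k$
entries different from $d$. Then $G_0$ is a sketch of $A^n$: given $(t,t')$ and
$W$, obtain $(u,u')$ by changing all entries outside $W$ to $d$.
\end{exa}

Let $j\in[n]$ and let $a,b\in A$ be distinct. Tuples $u,v$ \emph{witness}
$(j,a,b)$ if they agree on $[j-1]$, $u(j)=a$ and $v(j)=b$. A triple witnessed by
two tuples of $R$ is a \emph{fork} of $R$. Taking $i=j-1$ and $W=\{j\}$, we see
that a sketch of $R$ has all the forks of $R$.

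The first lemma says that forks and small projections determine an invariant
relation inside any larger one.

\begin{lem}\label{le:gen}
Let $H\subseteq R$ be invariant relations, of any arity. If they have the same
forks, and the same projection onto every set of fewer than $k$ coordinates,
then $H=R$.
\end{lem}

\begin{proof}
Suppose that $t\in R\setminus H$. Call a set of coordinates \emph{bad} if no
tuple of $H$ agrees with $t$ on it. The set of all coordinates is bad, and every
bad set has at least $k$ elements. Let $i$ be least such that $[i]$ is bad, and
let $I$ be a minimal bad subset of $[i]$; then $i\in I$. For each $j\in I$ pick
$h_j\in H$ that agrees with $t$ on $I\setminus\{j\}$. By the choice of $i$, we
can take $h_i$ to agree with $t$ on all of $[i-1]$. As $I$ is bad,
$h_j(j)\neq t(j)$. Call $j$ a majority or a minority index according to the type
of the pair $\{h_j(j),t(j)\}$. In each of the following cases we find a tuple of
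$H$ that agrees with $t$ on $I$, which is a contradiction.

\smallskip
\noindent\emph{Case 1. All indices in $I$ are majority indices.}
Choose distinct $j_1,\dots,j_k\in I$. By~\eqref{eq:maj}, the tuple
$\varphi(h_{j_1},\dots,h_{j_k})$ agrees with $t$ on $I$.

\smallskip
\noindent\emph{Case 2. There are a minority index $j$ and a majority index $l$
in $I$.}
The tuple $\varphi(h_j,\dots,h_j,h_l)$ agrees with $t$ at $j$ by~\eqref{eq:min},
at $l$ by~\eqref{eq:maj}, and on the rest of $I$ because all its arguments do.

\smallskip
\noindent\emph{Case 3. All indices in $I$ are minority indices.}
Write $h=h_i$, $a=h(i)$ and $b=t(i)$. The tuples $h,t\in R$ witness $(i,a,b)$,
hence so do some $u,v\in H$. Put
\[
g=\varphi(h,u,\dots,u,v),\qquad f=\varphi(h,\dots,h,g).
\]
By~\eqref{eq:min}, $g(i)=\varphi(a,\dots,a,b)=b$, and then $f(i)=b$ in the same
way. For $j<i$, let $x=h(j)=t(j)$ and $y=u(j)=v(j)$, so that
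$g(j)=\varphi(x,y,\dots,y)$. If $\{x,y\}$ is a minority pair, then $g(j)=x$ and
$f(j)=x$. If it is a majority pair, then $g(j)=y$ and
$f(j)=\varphi(x,\dots,x,y)=x$. Thus $f\in H$ agrees with $t$ on
$[i]\supseteq I$.
\end{proof}

We apply this lemma to the relations $R^{(i)}$.

\begin{lem}\label{le:pairs}
If $G$ is a sketch of an invariant relation $R\subseteq A^n$, then
$\langle G^{(i)}\rangle=R^{(i)}$ for all $0\leq i\leq n$.
\end{lem}

\begin{proof}
We have $G^{(i)}\subseteq\langle G^{(i)}\rangle\subseteq R^{(i)}$. By
Lemma~\ref{le:gen}, it suffices to show that $G^{(i)}$ has the same projections
onto fewer than $k$ coordinates, and the same forks, as $R^{(i)}$.

Any set of fewer than $k$ coordinates in $[2n]$ lies in $W\cup(n+W)$ for some
window $W$. The projections of $G^{(i)}$ and $R^{(i)}$ onto $W\cup(n+W)$ are
equal by the definition of a sketch.

Now let $(s,s'),(t,t')\in R^{(i)}$ witness a fork. Suppose first that the fork
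is $(j,a,b)$ with $j\leq n$. Then $s,t\in R$ witness $(j,a,b)$, hence so do some
$u,v\in G$. The pairs $(u,u),(v,v)\in G^{(i)}$ witness the same fork.

Otherwise the fork is $(n+j,a,b)$ with $j\in[n]$. Then $s=t$, and $s',t'\in R$
witness $(j,a,b)$, hence so do some $u,v\in G$. Both $s'$ and $t'$ agree with
$s$ on $[i]$, and they differ at $j$, so $j>i$. Therefore $u$ and $v$ agree on
$[i]$, and the pairs $(u,u),(u,v)\in G^{(i)}$ witness $(n+j,a,b)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

Consider an instance of $\csp(\inv(\varphi))$ with $n$ variables. Let $L\geq2$
be its size. Thus $L$ bounds $n$, $|A|$, the total length of the scopes, and the
number of tuples in each constraint relation.

To deal with large arities, we first replace each constraint
$((x_{i_1},\dots,x_{i_r}),S)$ by the $r$ constraints
\[
((x_{i_1},\dots,x_{i_s}),\ \pr_{[s]}S),\qquad s=1,\dots,r,
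\]
in this order. The new relations are invariant and the solutions are unchanged.
Let $C_1,\dots,C_m$ be the resulting list, where $m\leq L$. Let $I_l$ be the set
of indices of the variables in the scope of $C_l$, and let $R_l$ be the
invariant relation formed by the tuples that satisfy $C_1,\dots,C_l$, with
$R_0=A^n$. Then
\begin{equation}\label{eq:small}
|\pr_{I_l}R_{l-1}|\leq L\,|A|\qquad(1\leq l\leq m).
\end{equation}
Indeed, either the scope of $C_l$ has length one, or it is the scope of
$C_{l-1}$ followed by one more variable, and the relation of $C_{l-1}$ has at
most $L$ tuples.

The algorithm computes a sketch $G_l$ of each $R_l$.

\begin{tabbing}
{\bf Algorithm} {\tt Solve}$(C_1,\dots,C_m)$\\
{\em Step 1}\quad\= {\bf let} $G_0$ be the sketch of Example~\ref{ex:full}\\
{\em Step 2}\> {\bf for} $l=1,\dots,m$ {\bf do}
  $G_l:=\text{\tt Restrict}(G_{l-1},C_l)$\\
{\em Step 3}\> {\bf return} ``yes'' if $G_m\neq\emptyset$, and ``no'' otherwise
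\end{tabbing}

\subsection{Procedure {\tt Restrict}}

The input is a sketch $G$ of an invariant relation $R$, and a constraint $C$.
Let $I$ be the set of indices of the variables in the scope of $C$. The output
is to be a sketch of $R^*=\{t\in R:t\text{ satisfies }C\}$.

\begin{tabbing}
{\bf Procedure} {\tt Restrict}$(G,C)$\\
{\em Step 1}\quad\= {\bf while} some $t,t'\in\varphi(G)$ have
  $\pat_I(G\cup\{t,t'\})\neq\pat_I G$ {\bf do} $G:=G\cup\{t,t'\}$\\
{\em Step 2}\> {\bf return} $\{t\in G:t\text{ satisfies }C\}$
\end{tabbing}

\begin{lem}\label{le:restrict}
The loop in {\tt Restrict} makes at most $|\pat_I R|$ iterations, and the
procedure returns a sketch of $R^*$.
\end{lem}

\begin{proof}
Since $R$ is invariant, Step~1 adds only tuples of $R$, so $G$ remains a sketch
of $R$. Each iteration enlarges the subset $\pat_I G$ of $\pat_I R$, which gives
the bound.

Consider $G$ at the end of the loop. Fix $i$ and a window $W$, and write
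\[
\pi(t,t')=(\pr_{W\cup I}t,\ \pr_{W\cup I}t').
\]
Applying $\varphi$ to $k$ pairs from $G^{(i)}$ gives a pair $(t,t')$ of tuples
in $\varphi(G)$ that agree on $[i]$. As the loop has stopped,
$\pi(t,t')\in\pi(G^{(i)})$. So $\pi(G^{(i)})$ is invariant, and
Lemma~\ref{le:pairs} gives
\[
\pi(G^{(i)})=\langle\pi(G^{(i)})\rangle=\pi(\langle G^{(i)}\rangle)
=\pi(R^{(i)}).
\]
Hence, for every $(t,t')\in(R^*)^{(i)}$, there is $(u,u')\in G^{(i)}$ such that
$u,u'$ agree with $t,t'$, respectively, on $W\cup I$. Agreement on $I$ means
that $u$ and $u'$ satisfy $C$, so Step~2 keeps both. Agreement on $W$ is what
the definition of a sketch requires. Since the output is contained in $R^*$, it
is a sketch of $R^*$.
\end{proof}

\subsection{Correctness and running time}

By Example~\ref{ex:full}, Lemma~\ref{le:restrict} and induction on $l$, each
$G_l$ is a sketch of $R_l$. Hence $G_m$ is nonempty exactly when the instance
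has a solution, and then each of its tuples is one.

There are $n+1$ values of $i$ and at most $(n+1)^{k-1}$ windows. So
\eqref{eq:small} gives
\[
|\pat_{I_l}R_{l-1}|\ \leq\ (n+1)^k\,\bigl(L\,|A|\cdot|A|^{k-1}\bigr)^2\ \leq\ M,
\qquad\text{where } M=(L+1)^{3k+2}.
\]
Also $|G_0|\leq(n+1)^{k-1}|A|^{k-1}\leq M$. Over the whole run there are
therefore at most $mM$ iterations of the loop in {\tt Restrict}. Each adds at
most two tuples, so no set $G$ ever has more than $(2m+1)M=L^{O(k)}$ tuples. To
test the loop condition we try all $|G|^{2k}$ ways of forming $t$ and $t'$, and
for each of them we list and compare the two sets of patterns, in time
$L^{O(k)}$. We obtain the following, which proves Theorem~\ref{th:main}.

\begin{cor}
Given an instance of $\csp(\inv(\varphi))$ of size $L$, algorithm {\tt Solve}
decides in time $L^{O(k^2)}$ whether it has a solution, and finds one if it
does.\qed
\end{cor}

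\begin{rem}
The GMM identities were used only in Lemma~\ref{le:gen}. That lemma is known to
hold also for every $k$-edge operation with $k\geq2$, that is, every
$e:A^{k+1}\to A$ such that $e(y,y,x,\dots,x)=e(y,x,y,x,\dots,x)=x$, and
$e(x,\dots,x,y,x,\dots,x)=x$ whenever the single $y$ is in position four or
later; see~\cite{BIMMVW} and~\cite[Theorem~3.10]{IMMVW}. So the same algorithm,
with $e$ in place of $\varphi$, solves $\csp(\inv(e))$ in polynomial time, which
is the tractability theorem of~\cite{IMMVW}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BIMMVW}
J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard.
Varieties with few subalgebras of powers.
\emph{Trans. Amer. Math. Soc.}, 362(3):1445--1473, 2010.

\bibitem{Brady}
Z.~Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383, Section~2.1.

\bibitem{Bul02}
A.~Bulatov. Mal'tsev constraints are tractable.
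ECCC Technical Report TR02-034, 2002.

\bibitem{Bul17}
A.~Bulatov. A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. FOCS 2017}, pages 319--330.

\bibitem{BCD}
A.~Bulatov, H.~Chen and V.~Dalmau.
Learnability of relatively quantified generalized formulas.
In \emph{Proc. ALT 2004}.

\bibitem{BD}
A.~Bulatov and V.~Dalmau. A simple algorithm for Mal'tsev constraints.
\emph{SIAM J. Comput.}, 36(1):16--27, 2006.

\bibitem{Dal}
V.~Dalmau. Generalized majority-minority operations are tractable.
\emph{Log. Methods Comput. Sci.}, 2(4:1), 2006. arXiv:cs/0609108.

\bibitem{DR}
M.~Dyer and D.~Richerby.
An effective dichotomy for the counting constraint satisfaction problem.
\emph{SIAM J. Comput.}, 42(3):1245--1274, 2013.

\bibitem{FV}
T.~Feder and M.~Y.~Vardi.
The computational structure of monotone monadic SNP and constraint
satisfaction: a study through Datalog and group theory.
\emph{SIAM J. Comput.}, 28(1):57--104, 1998.

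\bibitem{IMMVW}
P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard.
Tractability and learnability arising from algebras with few subpowers.
\emph{SIAM J. Comput.}, 39(7):3023--3037, 2010.

\bibitem{JCC}
P.~Jeavons, D.~Cohen and M.~Cooper. Constraints, consistency and closure.
\emph{Artificial Intelligence}, 101:251--265, 1998.

\bibitem{JCG}
P.~Jeavons, D.~Cohen and M.~Gyssens. Closure properties of constraints.
\emph{J. ACM}, 44(4):527--548, 1997.

\bibitem{Kal}
A.~Kalampakas.
Automatic constraints with few subpowers and graphoid recognition.
arXiv:2609.07891, 2026.

\bibitem{Lag}
V.~Lagerkvist. A fast algorithm for Maltsev constraints.
arXiv:2610.08207, 2026.

\bibitem{Rag}
P.~Raghavendra. A randomized algorithm for linear equations over prime fields.
Manuscript, 2012.

\bibitem{Zhuk}
D.~Zhuk. A proof of the CSP dichotomy conjecture.
\emph{J. ACM}, 67(5), Article~30, 2020.

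\end{thebibliography}

\end{document}
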